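# Perfect two-photon blockade without cascade channel by exact ladder closure in Stark nonlinear coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-photon blockade (TPB) combines pair bunching, $g^{(2)}(0)>1$, with suppressed triples, $g^{(3)}(0)<1$. Ying and Han found numerically that a Stark nonlinear coupling widens the window of the unconventional TPB (U-TPB), whose cascade channel is closed, and lowers $g^{(3)}(0)$ by two orders. Here we prove that the same coupling can remove $g^{(3)}(0)$ altogether. With suitable static biases, the parity-broken Rabi-Stark Hamiltonian, counter-rotating terms included, has an exactly invariant five-dimensional subspace. In the dressed picture, with the qubit driven and the cascade lines excluded from the output, $g^{(n)}(0)=0$ for all $n\ge3$, at any drive strength and any decay and dephasing rates, while $g^{(2)}(0)$ can be made arbitrarily large. This holds from arbitrarily weak coupling into the ultrastrong regime. For the Raman realization with cavity loss, the closure holds at every coupling, perfect TPB extends to deep-strong coupling, and our conditions are necessary as well as sufficient.

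## I. Introduction

Controlling light quantum by quantum is a basic aim of quantum technology, and photon blockade in light-matter systems is a direct route to it [1]. Beyond the blockade of a second photon, two-photon blockade (TPB) admits pairs and rejects triples [2,3]. It is identified by $g^{(2)}(0)>1$ and $g^{(3)}(0)<1$. We call it *perfect* if $g^{(2)}(0)>1$ and $g^{(n)}(0)=0$ for every $n\ge3$.

In the parity-broken Rabi model, a conventional TPB (C-TPB) appears at ultrastrong coupling together with the cascade $\psi_{1+}\to\psi_{1-}\to\psi_0$ [4]. Han and Ying found a narrow unconventional TPB (U-TPB) in which this channel is closed [5]. Ying and Han then added a Stark coupling [6]. Their numerics extend the U-TPB over the strong-coupling regime $0.01\lesssim g/\omega_0\lesssim0.1$ and into ultrastrong coupling, with $g^{(3)}(0)$ up to two orders smaller. Here $\omega_0$ is the mean of the mode and qubit frequencies. Most recently, the C-TPB in $0.27\lesssim g/\omega_0\lesssim0.83$ was shown to survive removal of the cascade *rate*, but not removal of the cascade *output matrix element* [7].

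In all these schemes the higher levels are only detuned, so some three-photon emission remains. Interference schemes, including Stark-assisted ones [8], cancel an amplitude at leading order in the drive, and they too leave a residue [9].

In this work we eliminate the residue. We add static biases to the Hamiltonian of Ref. [6] so that its photon ladder ends after two photons. The finite suppression of $g^{(3)}(0)$ then becomes an exact zero, and the bunching needs neither the cascade rate nor the cascade output element.

The idea of cutting a ladder by an exactly vanishing matrix element in a displaced frame is due to Roberts, Lingenfelter and Clerk, who treated Kerr resonators [10,11]. Displacing a dispersive coupling is also a known way to obtain an approximate Jaynes-Cummings (JC) interaction [12]. Related algebraic work concerns quasi-exactly solvable JC extensions [13], finite-photon eigenstates of multiqubit Rabi models [14], and factorization of driven Rabi-Stark Hamiltonians [15]. An approximately closed one-photon cycle of the Rabi-Stark model was found in Ref. [16]. The new step here is that the displaced Stark term and the full Rabi coupling add up to an *exact* JC coupling, while the rest of the Stark term supplies the cut.

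Section II introduces the model, and Sec. III derives the closure. Section IV specifies dissipation and output. Section V proves perfect U-TPB in the dressed picture. Section VI treats all couplings in the Raman realization. Section VII concludes.

## II. Model

We start from the Hamiltonian of Ref. [6],

$$H_0=\omega a^\dagger a+\Omega\sigma^+\sigma^-+g(a+a^\dagger)(\cos\theta\,\sigma_z-\sin\theta\,\sigma_x)+Ua^\dagger a\,\sigma_z, \tag{1}$$

with Stark coupling $U=\chi\omega$, $\omega>0$, $g>0$ and $0<\theta<\pi$. We add static linear biases,

$$H=H_0+\eta a^\dagger+\eta^*a+h\sigma_x+\tfrac{\delta}{2}\sigma_y. \tag{2}$$

No further nonlinearity is introduced. Where a time-dependent drive is used, it acts on the qubit as $f(t)\sigma_y$, whereas Ref. [6] drives the cavity. We write $G=2g\sin\theta$ and quote couplings in units of $\omega$.

## III. Closure of the photon ladder via the Stark coupling

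### A. Displacement: JC form without rotating-wave approximation

Put $a=\alpha-ib$ with $\alpha$ complex, and $\hat n=b^\dagger b$. Up to a constant,

$$H=(\omega+U\sigma_z)\hat n+b^\dagger M+bM^\dagger+H_q, \tag{3}$$

where

$$\begin{aligned}M&=i\left[\eta+\tilde\omega\alpha+(g\cos\theta+U\alpha)\sigma_z-g\sin\theta\,\sigma_x\right],\\ H_q&=\left(\tfrac\Omega2+U|\alpha|^2+2g\cos\theta\,\mathrm{Re}\,\alpha\right)\sigma_z+(h-2g\sin\theta\,\mathrm{Re}\,\alpha)\sigma_x+\tfrac\delta2\sigma_y.\end{aligned} \tag{4}$$

Here $\tilde\omega=\omega$; it acquires an imaginary part in Sec. IV C. For an integer $m\ge1$ and $U\neq0$, choose

$$\alpha=-\frac{ge^{i\theta}}{U},\qquad \eta=-\tilde\omega\alpha,\qquad h=-\frac{g^2\sin2\theta}{U},\qquad \Omega=\frac{2g^2\cos2\theta}{U}-2mU. \tag{5}$$

The parameters $g,\theta,\chi,\delta$ remain free.

Relabel the Pauli matrices cyclically, $(\tau_x,\tau_y,\tau_z)=(\sigma_z,\sigma_x,\sigma_y)$, and let $\Uparrow,\Downarrow$ denote the eigenstates of $\tau_z$. Since $g\cos\theta+U\alpha=-ig\sin\theta$,

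$$M=g\sin\theta\,(\sigma_z-i\sigma_x)=G\tau^-,\qquad H_q=-mU\tau_x+\tfrac\delta2\tau_z .$$

Hence, exactly and up to a constant,

$$H=\omega\hat n+\delta\,\tau^+\tau^-+G(b^\dagger\tau^-+b\tau^+)+U(\hat n-m)\tau_x. \tag{6}$$

Limits $U\to0$ below are always taken in Eq. (6).

### B. Invariant subspace

The first three terms of Eq. (6) conserve $N=\hat n+\tau^+\tau^-$. The last term links the sectors $N=n$ and $N=n+1$ only through $|n,\Downarrow\rangle\leftrightarrow|n,\Uparrow\rangle$, with amplitude $U(n-m)$. This link vanishes at $n=m$. Therefore the $(2m+1)$-dimensional space $V_m=\{N\le m\}$ is invariant under $H$. It is also invariant under $b$ and under the drive operator $\sigma_y=\tau_z$.

In the basis $|0\Downarrow\rangle,|0\Uparrow\rangle,|1\Downarrow\rangle,\dots,|m\Downarrow\rangle$, $H$ is tridiagonal with nonzero off-diagonal elements. For $m=2$,

$$H|_{V_2}=\begin{pmatrix}0&-2U&0&0&0\\-2U&\delta&G&0&0\\0&G&\omega&-U&0\\0&0&-U&\omega+\delta&\sqrt2G\\0&0&0&\sqrt2G&2\omega\end{pmatrix}.$$

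### C. Level ordering

For the rest of this section set $\delta=\omega$. Then $V_m$ is spanned by the $2m+1$ *lowest* eigenstates of $H$ whenever

$$(\sqrt m+\sqrt{m+1})\,G+2|U|<\omega. \tag{7}$$

To see this, note that $J=b^\dagger\tau^-+b\tau^+$ satisfies $J^2=N$, so $\pm J\le\sqrt N$. Also $\pm(\hat n-m)\tau_x\le|\hat n-m|$. On $V_m$ we have $|\hat n-m|\le m+1-N$, which gives

$$H\le\omega N+G\sqrt N+|U|(m+1-N)\le m\omega+\sqrt m\,G+|U|.$$

On $V_m^\perp$ we have $|\hat n-m|\le N-m$, which gives

$$H\ge\omega N-G\sqrt N-|U|(N-m)\ge(m+1)\omega-\sqrt{m+1}\,G-|U|.$$

Both middle expressions increase with $N$, because $\omega>G+|U|$. Equation (7) separates the two bounds.

### D. Dressed states

Label the eigenstates in $V_2$ by increasing energy as $\psi_0,\psi_{1-},\psi_{1+},\psi_{2-},\psi_{2+}$. At $U=0$,

$$\psi_0=|0\Downarrow\rangle,\qquad \psi_{N\pm}=\frac{|N-1,\Uparrow\rangle\pm|N,\Downarrow\rangle}{\sqrt2},\qquad E_{N\pm}=N\omega\pm\sqrt N\,G,$$

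and for $s,s'=\pm1$,

$$\langle\psi_0|b+b^\dagger|\psi_{1s}\rangle=\frac{s}{\sqrt2},\qquad \langle\psi_{1s}|b+b^\dagger|\psi_{2s'}\rangle=\frac{1+\sqrt2ss'}{2}. \tag{8}$$

These levels are distinct by Eq. (7). For $U\ne0$ they remain distinct, as for any symmetric tridiagonal matrix with nonzero off-diagonal elements. Energies and eigenvectors are thus analytic in $U$ on the real line.

An analytic quantity that is not identically zero has only finitely many zeros in the bounded range (7). We use finitely many such quantities, and call $\chi\neq0$ *generic* if it avoids their zeros. All sufficiently small nonzero $\chi$ are generic.

One matrix element is nonzero for every $U\ne0$. Change the signs of the basis vectors so that the off-diagonal elements are positive. By the Perron-Frobenius theorem, the highest eigenvector then has positive components, and the lowest has strictly alternating ones. Since $\sigma_y$ is diagonal and also alternates along the chain, all terms in the following overlap have the same sign:

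$$\langle\psi_{m+}|\sigma_y|\psi_0\rangle\ne0\qquad(m=1,2). \tag{9}$$

## IV. Dissipation and output quantities

### A. Dressed picture

We use the zero-temperature dressed master equation [6,7,17], built on the eigenstates of $H$:

$$\dot\rho=-i[H+f(t)\sigma_y,\rho]+\sum_{E_j>E_k}\Gamma_{jk}\mathcal D\big[|\psi_k\rangle\langle\psi_j|\big]\rho+\sum_j\Gamma_j^{\rm deph}\mathcal D\big[|\psi_j\rangle\langle\psi_j|\big]\rho. \tag{10}$$

Here $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. Write $\Delta_{jk}=E_j-E_k$ and $\Gamma_j=\sum_k\Gamma_{jk}$. The coherence $\rho_{jk}$ is damped at the rate $\lambda_{jk}=(\Gamma_j+\Gamma_k+\Gamma_j^{\rm deph}+\Gamma_k^{\rm deph})/2$.

The rates are arbitrary, except that every excited level of $V_m$ must decay. The choice of Ref. [6], with $\omega$ as reference frequency, is

$$\Gamma_{jk}=\sum_{c=a,\sigma^-}\gamma_c\frac{\Delta_{jk}}{\omega}\,|\langle\psi_j|c-c^\dagger|\psi_k\rangle|^2,\qquad \Gamma_j^{\rm deph}=\gamma_{\rm deph}|\langle\psi_j|\sigma_z|\psi_j\rangle|. \tag{11}$$

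By Eq. (8), it meets this requirement for $\gamma_a>0$ and generic $\chi$.

The output quadrature is $X=-i(a-a^\dagger)=2\,\mathrm{Im}\,\alpha-(b+b^\dagger)$. The emitted field is proportional to

$$\dot X^+=-i\sum_{E_j>E_k}\Delta_{jk}X_{kj}|\psi_k\rangle\langle\psi_j|. \tag{12}$$

The static displacement drops out of Eq. (12). For a detected field $O$, we set $g^{(n)}(0)=\langle O^{\dagger n}O^n\rangle/\langle O^\dagger O\rangle^n$, with moments averaged over time in the steady state.

### B. Closed cascade channel

Reference [7] shows that a cascade can act through $\dot X^+$ even when its rate is zero. We therefore close it in both senses. The rates $\Gamma_{1+,1-}$ and $\Gamma_{2+,2-}$ are allowed to vanish. The detected field is the operator $Y$ obtained by deleting the lines $1+\to1-$ and $2+\to2-$ from Eq. (12).

Physically this is a frequency filter. The Stark term has norm $2|U|$ on $V_2$, so the two cascade lines lie at or below $2\sqrt2G+4|U|$. All other lines lie at or above $\omega-(1+\sqrt2)G-4|U|$. A low-frequency cutoff thus suffices when $(1+3\sqrt2)G+8|U|<\omega$. For $\theta=0.3\pi$ and small $|\chi|$, this includes all $g\le0.1\omega$. Unfiltered detection is treated in Sec. V D.

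### C. Raman realization

A Stark coupling of adjustable size and sign is obtained by Raman driving, as proposed for $\theta=\pi/2$ in Refs. [16,18]. The Hamiltonian then acts in a rotating frame, and the appropriate master equation is

$$\dot\rho=-i[H,\rho]+\kappa\mathcal D[a]\rho,\qquad\kappa>0. \tag{13}$$

We study it for all $\theta$. The biases are now ordinary coherent drives, and no $f(t)$ is needed.

Since $\mathcal D[c+\alpha]\rho=\mathcal D[c]\rho+\frac12[\alpha^*c-\alpha c^\dagger,\rho]$, Eqs. (3)–(6) remain valid with dissipator $\kappa\mathcal D[b]$ and $\tilde\omega=\omega-i\kappa/2$. Under Eq. (5), $\alpha$ is the response of the empty cavity. The detected field $b$ is the part scattered by the qubit, which is isolated by subtracting a coherent reference beam.

## V. Perfect U-TPB in the dressed picture

**Result 1.** *Let $m=2$ and $\delta=\omega$, let Eqs. (5) and (7) hold, and let $\chi$ be generic. Start Eq. (10) in the ground state and detect $Y$.*

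*(i) For every drive $f(t)$, $\langle Y^{\dagger n}Y^n\rangle=0$ at all times for all $n\ge3$.*

*(ii) For $f=A_d\cos\omega_dt$ with any $\omega_d>0$, there is $C>0$ such that $g^{(2)}(0)\ge C/A_d^2$ for all sufficiently small $A_d>0$.*

Perfect U-TPB therefore occurs throughout

$$0<g\sin\theta<\tfrac12(\sqrt3-\sqrt2)\,\omega\approx0.159\,\omega. \tag{14}$$

At the angle $\theta=0.3\pi$ of Refs. [4–7], this includes all $0<g\le0.196\,\omega$. For $g\le0.1\omega$, any generic $|\chi|\le0.24$ is allowed. Any larger $g$ is reached by reducing $\theta$.

### A. Blockading degree: Vanishing of all higher correlations

The Hamiltonian $H+f(t)\sigma_y$ preserves $V_2$. By Sec. III C, $V_2$ consists of the five lowest levels, so every decay operator preserves it too. The dephasing operators and all products $L^\dagger L$ are diagonal in the eigenbasis. Hence $\rho(t)$ stays in $V_2$.

On $V_2$, $Y$ maps the $2\pm$ doublet into the $1\pm$ doublet, that doublet into $\psi_0$, and $\psi_0$ to zero. Thus $Y^3\rho(t)=0$, which proves (i). No rotating-wave or weak-drive approximation has been made.

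### B. Two-photon bunching at arbitrary dissipation rates

On $V_2$ we have $Y^2=\sum_{k=2\pm}w_k|\psi_0\rangle\langle\psi_k|$. At $U=0$, Eq. (8) gives

$$-w_{2+}=\sum_{s=\pm1}(\omega+sG)\big[\omega+(\sqrt2-s)G\big]\frac{\sqrt2+s}{2\sqrt2}>0. \tag{15}$$

So $w_{2+}\ne0$ for generic $\chi$.

Without drive, every state in $V_2$ relaxes to $\psi_0$. The eigenvalue 1 of the one-period evolution map is therefore simple, and all its other eigenvalues lie inside the unit circle. For small $A_d$ the periodic steady state is then unique, attracting and analytic in $A_d$.

At first order the drive creates only the coherences $\rho_{k0}$ and their conjugates, with

$$\dot\rho_{k0}=-(i\Delta_{k0}+\lambda_{k0})\rho_{k0}-if(t)\langle\psi_k|\sigma_y|\psi_0\rangle .$$

Since $Y\psi_0=0$, it follows that $\langle Y^\dagger Y\rangle=O(A_d^2)$. It also follows that

$$\langle Y^2\rangle=-\frac{A_d}{2}\left[F(\omega_d)e^{-i\omega_dt}+F(-\omega_d)e^{i\omega_dt}\right]+O(A_d^2),\qquad F(\nu)=\sum_{k=2\pm}\frac{w_k\langle\psi_k|\sigma_y|\psi_0\rangle}{\Delta_{k0}-\nu-i\lambda_{k0}} .$$

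The two denominators vanish at different points, and the $2+$ residue is nonzero by Eqs. (9) and (15). The numerator of $F$ is thus a nonzero polynomial of degree at most one. Hence $F(\omega_d)$ and $F(-\omega_d)$ cannot both vanish. Applying $\langle Y^{\dagger2}Y^2\rangle\ge|\langle Y^2\rangle|^2$ and averaging over time, we get

$$\langle Y^{\dagger2}Y^2\rangle\ge\frac{A_d^2}{4}\left(|F(\omega_d)|^2+|F(-\omega_d)|^2\right)+O(A_d^3). \tag{16}$$

Dividing by $\langle Y^\dagger Y\rangle^2=O(A_d^4)$ proves (ii).

The result includes the frequency $\omega_d=E_{1+}-E_0$ of Ref. [6]. There, however, Eq. (16) captures only the tail of a distant line, so the bunching it guarantees is dim. The bound is resonant at $\omega_d=E_{2+}-E_0$.

### C. Finite brightness: Driving with two tones

Because (i) holds for any waveform, both steps of $\psi_0\to\psi_{1+}\to\psi_{2+}$ can be driven resonantly. The weak anharmonicity needed in Refs. [5,6] is then unnecessary. Take

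$$f=A_1\cos(\Delta_{1+,0}t)+A_2\cos(\Delta_{2+,1+}t).$$

At $U=0$, $\sigma_y\psi_0=-\psi_0$ and $\sigma_y\psi_{N\pm}=\psi_{N\mp}$. The Stark term has elements $-\sqrt2U$ between $\psi_0$ and $\psi_{1s}$, and $-sU/2$ between $\psi_{1s}$ and $\psi_{2s'}$. To first order in $U$, the matrix elements of $\sigma_y$ for the two steps are therefore

$$d_1=\frac{2\sqrt2\,U\omega}{\omega^2-G^2},\qquad d_2=\frac{U\omega}{\omega^2-(1+\sqrt2)^2G^2}.$$

In this subsection only, we keep just the resonant drive terms $\epsilon_i=A_id_i/2$. This is the limit in which rates and amplitudes are small compared with the line separations. Set the cascade rates to zero and call the three driven levels $0,1,2$. Let $p_j$ be the populations, and put $x=-\mathrm{Im}\rho_{10}$, $y=-\mathrm{Im}\rho_{21}$, $z=-\mathrm{Re}\rho_{20}$. The stationary equations are

$$\begin{aligned}\lambda_{10}x&=\epsilon_1(p_0-p_1)-\epsilon_2z, & 2\epsilon_1x&=\Gamma_{1+}p_1+\Gamma_{2+,1-}p_2,\\ \lambda_{21}y&=\epsilon_2(p_1-p_2)+\epsilon_1z, & 2\epsilon_2y&=\Gamma_{2+}p_2,\\ \lambda_{20}z&=\epsilon_2x-\epsilon_1y, & \Gamma_{1-}p_{1-}&=\Gamma_{2+,1-}p_2 .\end{aligned} \tag{17}$$

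For $\chi\to0$ and $G\ll\omega$, Eq. (11) gives $\Gamma_{1\pm}=\gamma_a/2$, $\Gamma_{2+}=3\gamma_a/2$, $\Gamma_{2+,1-}=(3-2\sqrt2)\gamma_a/4$, and no dephasing. With $\epsilon_1=\gamma_a/2$ and $\epsilon_2=2\gamma_a$, the normalized solution of Eq. (17) is

$$(p_0,p_1,p_2,p_{1-})\approx(0.734,\,0.122,\,0.133,\,0.011).$$

The mean photon number is $\bar n=(p_1+p_{1-}+3p_2)/2\approx0.27$, and $g^{(2)}(0)=p_2/\bar n^2\approx1.9$. Perfect U-TPB is thus compatible with substantial occupation of the cavity.

### D. Unfiltered output: Small residue and perfect C-TPB

Write $\dot X^+=Y+Z$ on $V_2$. At $U=0$, $b+b^\dagger$ has no elements within a doublet, so $Z=O(\chi)$. Since $Y^3=0$, we have $(\dot X^+)^3=O(\chi)$ on $V_2$. Without any filter, therefore, $g^{(3)}(0)=O(\chi^2)$ at fixed output flux.

An exact zero without a filter follows from $m=1$. Under Eq. (7) the state is then confined to the three lowest levels, on which $(\dot X^+)^3=0$ and $(\dot X^+)^2\propto X_{0,1-}X_{1-,1+}|\psi_0\rangle\langle\psi_{1+}|$.

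The eigenvector of energy $E$ is proportional to $\big(-U/E,\,1,\,G/(E-\omega)\big)$. To leading order in $U$ this gives $|X_{0,1-}|=1/\sqrt2$ and $|X_{1-,1+}|=|U|G/(\omega^2-G^2)$, so both are generically nonzero. By Eq. (9), the argument of Sec. V B applies with a single pole, which is resonant at $\omega_d=E_{1+}-E_0$.

We obtain perfect TPB with the rates, output operator and drive frequency of Ref. [6]. These pairs use the cascade output element, so this is a perfect version of the mechanism of Ref. [7].

## VI. Perfect TPB from weak to deep-strong coupling

We turn to Eq. (13), for which no level ordering is needed.

**Result 2.** *Let $m\ge1$, and let $\alpha$ and the biases be arbitrary. Equation (13) has a steady state with*

$$\langle b^{\dagger m}b^m\rangle>0,\qquad\langle b^{\dagger(m+1)}b^{m+1}\rangle=0$$

*if and only if $\chi\ne0$ and Eq. (5) holds, possibly with $e^{i\theta}$ replaced by $e^{-i\theta}$. The steady state is then unique. There is no restriction on the size of $g$, $\chi$, $\delta$ or $\kappa$.*

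The replacement gives $M=-G\tau^+$. It amounts to exchanging $\Uparrow$ with $\Downarrow$ and reversing the signs of $b$ and $\delta$, so it needs no separate treatment.

Let $K$ be the operator (3) minus $i\kappa\hat n/2$. A steady state obeys, element by element in the Fock basis of $b$,

$$K\rho-\rho K^\dagger+i\kappa\,b\rho b^\dagger=0. \tag{18}$$

We use two consequences.

(a) Suppose $\rho v=0$, where $v$ has bounded photon number. The expectation of Eq. (18) in $v$ gives $\rho b^\dagger v=0$. Applying Eq. (18) to $v$ then gives $\rho K^\dagger v=0$. So if the support $S$ of $\rho$ has bounded photon number, it is invariant under $b$ and $K$.

(b) Let $P$ project on a subspace of bounded photon number that is invariant under $b$ and $K$, and let $Q=1-P$. From $QKP=QbP=0$ and $K^\dagger=K+i\kappa\hat n$,

$$i(K^\dagger P-PK)+\kappa b^\dagger Pb=\kappa\,Qb^\dagger PbQ .$$

The expectation of the left side is $d\langle P\rangle/dt$. Every steady state therefore satisfies $PbQ\rho=0$.

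### A. Sufficiency: Unique steady state

Assume Eq. (5). A steady state exists because $V_m$ is finite-dimensional and invariant.

Apply (b) to $V_m$. Every steady state must annihilate $|m+1,\Downarrow\rangle$ and $|m,\Uparrow\rangle$. By (a) it annihilates their images under all powers of $b^\dagger$, which span $V_m^\perp$. Hence $S\subseteq V_m$.

Since $b$ is nilpotent on $S$, the support contains a nonzero vector $v=c_0|0\Downarrow\rangle+c_1|0\Uparrow\rangle$. It also contains $bKv=Gc_1|0\Downarrow\rangle$. Whether or not $c_1$ vanishes, $|0\Downarrow\rangle\in S$. Repeated action of the tridiagonal $K$ gives $S=V_m$, so $\langle b^{\dagger m}b^m\rangle>0$.

If $\rho'\ne\rho$ were another steady state, then $\rho+t(\rho-\rho')$ would, for a suitable $t>0$, be a steady state with smaller support. This is impossible, so $\rho$ is unique.

### B. Necessity: No closure without the Stark coupling

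Suppose a steady state has the stated moments, so that the largest photon number in $S$ is $m$. Let $S'$ consist of the vectors of $S$ with at most $m-1$ photons. Let $L\subseteq\mathbb C^2$ be the space of $m$-photon components of $S$, and $L'$ the space of $(m-1)$-photon components of $S'$.

Invariance of $S$ under $b$ and $K$ gives

$$L\subseteq L',\qquad ML=0,\qquad ML'\subseteq L.$$

As $L\neq0$ and $M\ne0$, the space $L=\ker M$ is a line, spanned by some $k$.

If $L'=L$, then $S'$ is invariant under $b$ and $K$. Take a nonzero $v\in S$ orthogonal to $S'$. Then $bv$ is a nonzero vector of $S'$, which contradicts (b). Hence $L'=\mathbb C^2$, and so $M^2=0$.

The trace and determinant of $M$ therefore vanish. By Eq. (4),

$$\eta=-\tilde\omega\alpha,\qquad(g\cos\theta+U\alpha)^2+g^2\sin^2\theta=0 .$$

Thus $U\alpha=-ge^{\pm i\theta}$. In particular $\chi\ne0$, and $k$ is an eigenvector of $\sigma_y$.

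Finally, the $m$-photon component of $Kv$ lies in $L$ for every $v\in S$. Since the range of $M$ is $L$, $k$ must also be an eigenvector of $H_q+mU\sigma_z$. The $\sigma_x$ and $\sigma_z$ coefficients of this Hermitian matrix then vanish, which gives $h$ and $\Omega$ in Eq. (5). This completes the proof of Result 2.

### C. Weak Stark coupling: Bunching up to deep-strong coupling

Set $m=2$, so that $g^{(n)}(0)=0$ for $n\ge3$. It remains to find $g^{(2)}(0)$. Write $K=K_0+R+R^\dagger$ with $R=U(\hat n-2)\tau^+$.

In the sectors $N=1,2$, no eigenvector of $K_0$ is annihilated by $b$, so all eigenvalues have negative imaginary part. The steady state on $V_2$ is then analytic at $U=0$. Each power of $U$ shifts one index of the block $\rho_{NN'}$ by one, and a jump lowers both. The block thus starts at order $U^{N+N'}$, where it obeys

$$K_0\rho_{NN'}-\rho_{NN'}K_0^\dagger=-R\rho_{N-1,N'}+\rho_{N,N'-1}R^\dagger .$$

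As in the standard weak-excitation expansion [9,19], the unique solution is $|\phi_N\rangle\langle\phi_{N'}|$, with $\phi_0=|0\Downarrow\rangle$ and $\phi_N=-K_0^{-1}R\phi_{N-1}$. With $D=\tilde\omega\delta-G^2$, inverting the two $2\times2$ blocks gives

$$\langle1\Downarrow|\phi_1\rangle=-\frac{2UG}{D},\qquad\sqrt2\,\langle2\Downarrow|\phi_2\rangle=\frac{2U^2G^2}{D(D+\tilde\omega^2)} .$$

Therefore

$$\lim_{\chi\to0}g^{(2)}(0)=\frac14\left|1-\frac{\tilde\omega}{\zeta}\right|^2,\qquad\zeta=\delta+\tilde\omega-\frac{G^2}{\tilde\omega}. \tag{19}$$

Choose $\delta=\omega(G^2/|\tilde\omega|^2-1)$, so that $\zeta=-\frac{i\kappa}{2}(1+G^2/|\tilde\omega|^2)$. Keeping only the imaginary part inside the modulus,

$$\lim_{\chi\to0}g^{(2)}(0)\ge\left[\frac{\omega}{\kappa\,(1+G^2/\omega^2)}\right]^2. \tag{20}$$

So whenever $G^2/\omega^2<\omega/\kappa-1$, the TPB is perfect for all sufficiently small $\chi\ne0$. Any given coupling is covered by a good enough cavity. For $\kappa=10^{-2}\omega$ and $\theta=0.3\pi$, the window contains

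$$0<g\le6\,\omega, \tag{21}$$

and the bound (20) exceeds $10^3$ for all $g\le0.83\,\omega$.

### D. Finite Stark coupling: Bunching with a single cavity drive

A small $\chi$ needs a large displacement, but it is not essential. Take $\theta=\pi/2$ and $\delta=0$, so that $h=0$ and the cavity drive is the only bias. Put $\omega=1$ and $\chi=-\xi$ with $1/3<\xi<1$.

Let $s=\pm1$ be the eigenvalue of $\sigma_z$. At $g=0$ the states $|0,s\rangle$, $|1,s\rangle$, $|2\Downarrow\rangle$ have the distinct energies $2\xi s$, $1+\xi s$, $2$. The couplings are $\langle1,s'|H|0,s\rangle=gs$ and $\langle2\Downarrow|H|1,s'\rangle=2gs'$. To leading order, the eigenstate grown from $|0,s\rangle$ has the amplitudes

$$\frac{-gs}{1+\xi s'-2\xi s}\ \text{ on }|1,s'\rangle,\qquad\frac{-2g^2\xi s}{(1-\xi s)^2(1-3\xi s)}\ \text{ on }|2\Downarrow\rangle .$$

As $\kappa\to0$, the steady state becomes diagonal in the eigenbasis, with weights balanced by the rates $\kappa|b_{jk}|^2$. The rate for $s\to-s$ is $\kappa g^2/(1-3\xi s)^2$. These two states therefore have the weights $(1-3\xi s)^2/[2(1+9\xi^2)]$.

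The one- and two-photon eigenstates are fed from them through elements of order $g^2$ and $g^3$, and they decay at rates of order $\kappa$. Their weights are $O(g^4)$ and $O(g^6)$, and they do not affect the leading moments,

$$\langle\hat n\rangle\simeq\frac{2g^2(1-2\xi^2+5\xi^4)}{(1+9\xi^2)(1-\xi^2)^2},\qquad\langle b^{\dagger2}b^2\rangle\simeq\frac{8g^4\xi^2(1+6\xi^2+\xi^4)}{(1+9\xi^2)(1-\xi^2)^4}.$$

Hence

$$\lim_{g\to0}\lim_{\kappa\to0}g^{(2)}(0)=\frac{2\chi^2(1+9\chi^2)(1+6\chi^2+\chi^4)}{(1-2\chi^2+5\chi^4)^2}. \tag{22}$$

With $q=\chi^2$, numerator minus denominator is $-1+6q+16q^2+130q^3-7q^4$. This is positive at $q=1/9$ and increasing on $[1/9,1]$. Every $\chi\in(-1,-1/3)$ thus gives perfect TPB for small enough $g$ and then small enough $\kappa$. At $\chi=-1/2$, Eq. (22) equals $82/13$.

## VII. Conclusions

We have shown that the Stark coupling can terminate the photon ladder of the biased Rabi model. Under Eq. (5), the Hamiltonian is exactly a JC model with a qubit field that vanishes at a chosen photon number.

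In the dressed picture, this replaces the two-order reduction of $g^{(3)}(0)$ in Ref. [6] by the vanishing of all correlations above the second, at any drive strength and any decay and dephasing rates. The bunching persists with both the cascade rate and the cascade output element removed, in contrast to the TPB of Ref. [7]. In the Raman realization, perfect TPB extends from weak to deep-strong coupling, and no choice of linear biases achieves it without the Stark term.

The exact zeros assume zero temperature and exact tuning of Eq. (5), and we have not bounded the effect of detuning errors. The results concern the biased model, not the unbiased cavity-driven one of Ref. [6]. Result 1 needs a qubit bias $\delta=\omega$ and is limited to the range (14). Result 2 covers all couplings, but includes cavity loss only. Since Result 2 holds for every $m$, the same construction also gives an exact cutoff at any higher photon number.
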